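\documentclass[a4paper,12pt]{article}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[font=small]{caption}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{probA}[thmA]{Problem}
\newtheorem{conjA}[thmA]{Conjecture}
\newtheorem{lemA}[thmA]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant

\title{Reconfiguration of Nowhere-zero 7-Flows and 8-Flows}
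\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two nowhere-zero $k$-flows on a graph $G$ are \emph{adjacent} if they differ only on a cycle, and $G$ is \emph{$k$-flow-connected} if this relation connects all of its nowhere-zero $k$-flows. Esperet et al.\ found a 2-edge-connected graph that is not 5-flow-connected, proved that every 2-edge-connected planar graph is 7-flow-connected, and asked whether a single $k\ge5$ works for all 2-edge-connected graphs.

In this paper, we prove a reconfiguration version of Jaeger's 8-Flow Theorem: every 2-edge-connected graph is 8-flow-connected. The same holds for every larger multiple of 4. In contrast, we construct a 2-edge-connected graph that is not 7-flow-connected. So the least $k$ that works is 6 or 8. We also compare integer flows with modular flows. Every reconfiguration of nowhere-zero $\Z_k$-flows can be simulated by nowhere-zero $k$-flows when $k\le 6$, and our construction shows that this fails when $k=7$.
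\end{abstract}

\section{Introduction}

Fix a graph $G$, possibly with loops and parallel edges, and a reference orientation of $G$. For an abelian group $A$, an \emph{$A$-flow} is a map $f:E(G)\to A$ whose net outflow at each vertex is 0. Reading an edge against its orientation negates its value. A \emph{$k$-flow} is a $\Z$-flow with $|f(e)|<k$ for all $e$. Flows may take the value 0 unless we call them \emph{nowhere-zero}. Tutte~\cite{tutte} conjectured that every 2-edge-connected graph has a nowhere-zero 5-flow. Jaeger~\cite{jaeger} proved this with 8 in place of 5, and Seymour~\cite{seymour} with 6.

Esperet, Hendrey, Lagoutte, Marseloo, Norin, and Steiner~\cite{esperet} asked how the nowhere-zero flows of a graph are related to each other. An \emph{oriented cycle} $C$ is a cycle with a direction of traversal; we identify it with the flow that sends one unit around it. The graph $\F(G,k)$ has a vertex for each nowhere-zero $k$-flow, and two of these are adjacent if they differ by a nonzero multiple of an oriented cycle. If $\F(G,k)$ is connected, then $G$ is \emph{$k$-flow-connected}. We define $\F(G,A)$ and \emph{$A$-flow-connected} in the same way.

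The direct analogue of Tutte's conjecture is false: some 2-edge-connected graph is not 5-flow-connected~\cite{esperet}. On the other hand, every 2-edge-connected planar graph is $k$-flow-connected for all $k\ge7$~\cite{esperet}. This leaves the following question.

\begin{probA}[{\cite[Problem 1.2]{esperet}}]\label{probA}
Is every 2-edge-connected graph $k$-flow-connected, for some fixed integer $k\ge5$?
\end{probA}

Esperet et al.\ answered the corresponding question for groups, using $\Z_2^8$ or any abelian group of order above roughly $1.15\times10^{694}$. Cranston, Li, Su, Wang, and Xu~\cite{cranston} lowered this bound to about $5.3\times10^6$ for 4-edge-connected graphs. They also conjectured that Eulerian graphs are $k$-flow-connected for all $k\ge4$, which Goel~\cite{goel} proved. The introduction of~\cite{goel} reports further results of Goel for all bridgeless graphs: they are $A$-flow-connected when $|A|\ge3024$ or $A=\Z_{55}$, and $k$-flow-connected for certain $k$, such as $k=729$. So the interest now lies in how small $k$ can be.

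A \emph{lift} of a $\Z_k$-flow is a $k$-flow congruent to it modulo $k$. Tutte showed that lifts always exist. Reducing modulo $k$ sends walks in $\F(G,k)$ to walks in $\F(G,\Z_k)$, and Esperet et al.\ expected a converse.

\begin{conjA}[{\cite[Problem 2.6]{esperet}}; see also \cite{cranston}]\label{conjB}
A graph is $k$-flow-connected if and only if it is $\Z_k$-flow-connected.
\end{conjA}

The natural approach is to simulate one modular step at a time. We say that $k$ has the \emph{lifting property} if, for every graph $G$, any two nowhere-zero $k$-flows whose residues lie in the same component of $\F(G,\Z_k)$ lie in the same component of $\F(G,k)$. The lifting property implies Conjecture~\ref{conjB} for that value of $k$.

\subsection*{Our Contributions}

Our first result shows that the constant in Jaeger's theorem also suffices for reconfiguration.

\begin{theorem}\label{thm:eight}
Every 2-edge-connected graph is $8$-flow-connected. More generally, it is $k$-flow-connected whenever $k\ge8$ and $k$ is a multiple of $4$.
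\end{theorem}

The planar case suggests that 7 should suffice. So does the fact that $\F(G,\Z_7)$ never has an isolated vertex when $G$ is 2-edge-connected~\cite{esperet}. Our second result shows that it does not.

\begin{theorem}\label{thm:seven}
Some 2-edge-connected graph $G$ is not $7$-flow-connected. In fact, $G$ has a nowhere-zero $\Z_7$-flow $\varphi$, with a neighbor in $\F(G,\Z_7)$, such that the lifts of $\varphi$ form an entire component of $\F(G,7)$.
\end{theorem}

Thus 7 lacks the lifting property. No smaller integer does.

\begin{theorem}\label{thm:six}
Every $k\le6$ has the lifting property.
\end{theorem}

Together, these theorems prove Conjecture~\ref{conjB} for all $k\le 6$ and all multiples of 4. They also leave only two candidates for the optimal answer to Problem~\ref{probA}.

\begin{corollary}
The least $k\ge5$ for which all 2-edge-connected graphs are $k$-flow-connected is $6$ if all of them are $\Z_6$-flow-connected, and is $8$ otherwise.
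\end{corollary}

We do not settle the case $k=6$, or the values $k\ge9$ that are not multiples of 4. We also do not know whether the graph in Theorem~\ref{thm:seven} is $\Z_7$-flow-connected. Either it is a counterexample to Conjecture~\ref{conjB}, or it is a 2-edge-connected graph that is not $\Z_7$-flow-connected.

In Section~\ref{sec:lift}, we identify some modular steps that can always be simulated, and we prove Theorem~\ref{thm:six}. In Section~\ref{sec:eight}, we prove Theorem~\ref{thm:eight}. In Section~\ref{sec:seven}, we prove Theorem~\ref{thm:seven}. These last two sections are independent of each other.

\section{Lifting Reconfiguration Steps}\label{sec:lift}

The goal of this section is to let us work modulo $k$. We start from Tutte's lemma, in the form that allows zeros.

\begin{lemA}[\cite{tutte}; see {\cite[Theorem 2.3]{esperet}}]\label{lem:tutte}
Every $\Z_k$-flow has a lift.
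\end{lemA}

A \emph{unit flow} is a $\Z$-flow with values in $\{0,\pm1\}$. Each unit flow is a sum of edge-disjoint oriented cycles, and each subgraph with all degrees even is the support of a unit flow.

If $f$ and $f'$ are lifts of one nowhere-zero $\Z_k$-flow, then $(f'-f)/k$ is a unit flow. We can change $f$ to $f'$ on one of its cycles at a time, so $f$ and $f'$ lie in the same component of $\F(G,k)$. We may therefore call two nowhere-zero $\Z_k$-flows \emph{equivalent} if their lifts lie in the same component of $\F(G,k)$. Now $G$ is $k$-flow-connected exactly when all of its nowhere-zero $\Z_k$-flows are equivalent.

The next lemma is due to Goel~\cite{goel}. We include a proof, since it is short.

\begin{lemma}[Small Steps]\label{lem:small}
Let $Y$ be a unit flow and let $a\in\{1,2\}$. If the $\Z_k$-flows $\varphi$ and $\varphi+aY$ are both nowhere-zero, then they are equivalent.
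\end{lemma}

\begin{proof}
By treating the cycles of $Y$ one at a time, we may assume that $Y$ is an oriented cycle. Let $g$ be a lift of $\varphi+Y$. The flows $g-Y$ and $g+(a-1)Y$ have all values in $[-k,k]$, and no value divisible by $k$. So they are lifts of $\varphi$ and $\varphi+aY$, and they are adjacent in $\F(G,k)$.
\end{proof}

\begin{lemma}[Half Steps]\label{lem:half}
Let $k=2h$. If two nowhere-zero $\Z_k$-flows $\varphi$ and $\varphi'$ are congruent modulo $h$, then they are equivalent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tutte}, some $h$-flow $g$ is congruent to $\varphi$ modulo $h$. Orient $G$ so that $g\ge0$, and let $K:=\supp g$. Outside $K$, both $\varphi$ and $\varphi'$ equal $h$. So $\varphi'-\varphi=hY$ for some unit flow $Y$ supported in $K$. The flow $Y+2g$ is nonnegative, so it is a sum of directed cycles of $K$. Hence we can get from $\varphi$ to $\varphi'$ by repeatedly adding $h$ on a directed cycle of $K$, and all intermediate flows are nowhere-zero. Thus we may assume that $\varphi'=\varphi+hC$, where $C$ is a directed cycle of $K$.

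The $\Z_k$-flow $\varphi-g$ has all values in $\{0,h\}$, so it equals $hX$ for some unit flow $X$. Now $f:=g+hX$ is a lift of $\varphi$. On $C$ we have $1\le g\le h-1$, so $1-2h\le f-h\le h-1$ there. Thus $f-hC$ is a lift of $\varphi'$, and it is adjacent to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Consider an edge of $\F(G,\Z_k)$. After possibly reversing its cycle, the step adds 1 or 2, or else $k=6$ and it adds 3. So its ends are equivalent, by Lemma~\ref{lem:small} or Lemma~\ref{lem:half}.
\end{proof}

\section{Every 2-Edge-connected Graph is 8-Flow-connected}\label{sec:eight}

In this section we prove Theorem~\ref{thm:eight}. Throughout, $k=2h$, where $h$ is even and $h\ge4$.

We fix the values of a flow modulo $h$ on one ear of $G$ at a time. Each ear that we fix leaves fewer cycles to work with. In return, its nonzero edges can carry steps of size $h$, and these steps let us remove zeros elsewhere. An exchange argument shows that this gain is just enough to fix the next ear. Working modulo a subgroup is an idea from~\cite{esperet,cranston}. The removal of ears is modeled on proofs of the 6-Flow Theorem and its extensions~\cite{seymour,JLPT,DRS}, and the partition into three sets is modeled on Jaeger's proof~\cite{jaeger}.

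\subsection{Shadows and Stages}

The \emph{shadow} of a $\Z_k$-flow is its reduction modulo $h$. A $\Z_h$-flow is \emph{admissible} if it is the shadow of a nowhere-zero $\Z_k$-flow. By Lemma~\ref{lem:half}, the equivalence class of a nowhere-zero $\Z_k$-flow depends only on its shadow. So we can speak of \emph{equivalent} admissible flows, and we must show that all admissible flows are equivalent. Given a $\Z_h$-flow, we call an edge \emph{zero}, \emph{even}, or \emph{odd} according to its value. Parity makes sense because $h$ is even.

\begin{lemma}[Safe Steps]\label{lem:safe}
Let $\psi$ be a $\Z_h$-flow, and let $W\subseteq\supp\psi$.
\begin{enumerate}
\item If $W$ forms a connected spanning subgraph of $G$, then $\psi$ is admissible.
\item Suppose that $\psi$ is admissible, that $Y$ is a unit flow, and that $a\in\{1,2\}$. Suppose also that each edge of $\supp Y$ on which $\psi+aY$ vanishes lies outside $W$ and has its ends joined by a path in $W$. Then $\psi+aY$ is admissible and is equivalent to $\psi$.
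\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be a $\Z_k$-flow with shadow $\psi$; one exists by Lemma~\ref{lem:tutte}. If $e\notin W$ and the ends of $e$ are joined in $W$, then we can \emph{switch} $e$ by adding $h$ on a cycle of $W+e$ through $e$. This preserves the shadow, so all edges of $W$ stay nonzero. It changes $\varphi(e)$ by $h$, and changes no other edge outside $W$.

For (i), switch every edge with $\varphi(e)=0$. For (ii), take $\varphi$ nowhere-zero and switch every edge with $\varphi(e)+aY(e)=0$. Such an edge has $\psi(e)=\pm a\ne0$, so $\varphi$ stays nowhere-zero. Now $\varphi+aY$ is also nowhere-zero, and Lemma~\ref{lem:small} applies.
\end{proof}

Until Section~\ref{sec:eightproof}, we assume that every edge-cut of $G$ has at least 3 edges. We regard a single vertex as 2-edge-connected, and write $\partial_H(X)$ for the set of edges of $H$ with exactly one end in $X$.

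\begin{definition}
A \emph{stage} consists of a 2-edge-connected subgraph $H$ of $G$, a nonempty set $U\subseteq V(H)$, and a map $\sigma:E(G)\setminus E(H)\to\Z_h$, such that the following hold. Here $W_0:=\supp\sigma$.
\begin{enumerate}
\item Every vertex of $H$ that is incident with an edge outside $H$ lies in $U$.
\item Any two vertices of $U\cup(V(G)\setminus V(H))$ are joined by a path in $W_0$.
\end{enumerate}
\end{definition}

By (i), in every stage we have
\begin{equation}\label{eq:three}
|\partial_H(X)|\ge3\qquad\text{whenever }\emptyset\ne X\subseteq V(H)\setminus U.
\end{equation}

\begin{prop}\label{prop:stage}
For every stage $(H,U,\sigma)$, all admissible flows that extend $\sigma$ are equivalent.
\end{prop}

We prove this by induction on $|E(H)|$. For the next two subsections, fix a stage $(H,U,\sigma)$ such that $H$ has an edge and some $\Z_h$-flow extends $\sigma$.

\subsection{Choosing an Ear}

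An \emph{ear} of a subgraph $H'$ is a path with both ends in $H'$, or a cycle through one vertex of $H'$, that has no other vertex and no edge in $H'$. Its other vertices are \emph{inner}.

\begin{lemma}\label{lem:ear}
We can write $H=H'\cup T$, where $H'$ is 2-edge-connected and $T$ is an ear of $H'$ that contains a vertex of $U$. All inner vertices of $T$ lie in $U$, and so does some vertex of $H'$.
\end{lemma}

\begin{proof}
Choose an edge $e$ of $H$ incident with $U$, and a 2-edge-connected component $H'$ of $H-e$, so that $|E(H')|$ is maximum. If $H'=H-e$, then let $T:=e$. Otherwise, the 2-edge-connected components of $H-e$ are arranged in a ring, linked by $e$ and the bridges of $H-e$. Each is left by exactly 2 edges of $H$, so each meets $U$, by~\eqref{eq:three}.

Suppose that one of these components $Q\ne H'$ has an edge. Let $e'$ be an edge of $Q$ incident with $U$. Since $Q-e'$ is connected, $H-e'$ has a cycle that goes around the ring. So $H'$ lies in a 2-edge-connected component of $H-e'$ with more edges, a contradiction. Hence all components other than $H'$ are single vertices, and they are the inner vertices of the desired ear. In both cases, $H'$ meets $U$.
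\end{proof}

Fix $H'$ and $T$ as in Lemma~\ref{lem:ear}. We will use the Matroid Partition Theorem~\cite{EF}: given matroids on a set $E$ with rank functions $r_1,r_2,r_3$, we can partition $E$ into three sets, the $i$th independent in the $i$th matroid, provided that $|S|\le r_1(S)+r_2(S)+r_3(S)$ for all $S\subseteq E$.

\begin{lemma}\label{lem:partition}
There is a partition $E(H')=I_1\cup I_2\cup I_3$ such that $H'-I_1$ and $H'-I_2$ are connected, and every component of $H'-I_3$ meets $U$.
\end{lemma}

\begin{proof}
Let the first two matroids be the cographic matroid of $H'$. Let the third be the cographic matroid of the graph formed from $H'$ by identifying its vertices in $U$. Fix $S\subseteq E(H')$. Suppose that $H'-S$ has $c$ components, of which $u$ miss $U$. Now $r_1(S)=r_2(S)=|S|-(c-1)$ and $r_3(S)=|S|-u$, so we need
\[
2(c-1)+u\le2|S|.
\]
If $c=1$, then $u=0$ and this holds. Otherwise, each component is left by at least 2 edges of $H$, and by at least 3 if it misses $U$. The edges of $S$ contribute at most $2|S|$ to this count, and $T$ contributes at most 2. Thus $2c+u\le2|S|+2$, as needed.
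\end{proof}

Fix such a partition, and note that
\begin{equation}\label{eq:span}
W_0\cup I_1\cup I_2\text{ forms a connected spanning subgraph of }G.
\end{equation}

\subsection{Changing the Flow on the Ear}

Direct $T$, and let $e_1$ and $e_2$ be its first and last edges (possibly $e_1=e_2$). If $\psi$ is a $\Z_h$-flow extending $\sigma$, then its \emph{ear value} is its value on $e_1$, in the direction of $T$. The inner vertices of $T$ have degree 2 in $H$. So the value of $\psi$ on each edge of $T$ is the ear value plus a constant that depends only on $\sigma$ and the edge. We call $\psi$, and also its ear value, \emph{good} if $\psi(e_1)$ and $\psi(e_2)$ are nonzero. At most 2 elements of $\Z_h$ are not good.

The next lemma is the heart of the proof.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Every admissible flow extending $\sigma$ is equivalent to a good admissible flow extending $\sigma$.
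\end{lemma}

\begin{proof}
Suppose that some equivalence class contains flows extending $\sigma$, but no good one. For such a flow, let $x$ be the number of even edges in $I_1$, and let $z_i$ be the number of zero edges in $I_i$. Choose $\psi$ in this class, extending $\sigma$, to minimize $x$ and, subject to that, to minimize $z_1+z_2$.

We first choose a set of edges to protect. Start with $W_0$ and the nonzero edges of $I_1\cup I_2\cup\{e_1,e_2\}$. By~\eqref{eq:span}, these form a spanning subgraph with at most $z_1+z_2+1$ components. Add a minimal set $J$ of nonzero edges of $I_3$ so that the ends of every nonzero edge of $I_3$ become joined, and call the resulting set $W$. Then
\begin{equation}\label{eq:J}
|J|\le z_1+z_2.
\end{equation}
Each edge of $T$ other than $e_1$ and $e_2$ has both ends in $U$. Hence \emph{every} nonzero edge of $G$ has its ends joined in $W$. So Lemma~\ref{lem:safe}(ii) permits any step $\psi\mapsto\psi+aY$, with $a\in\{1,2\}$, that keeps $W$ nonzero.

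Let $B$ be the set of edges of $W\cap E(H')$ with value $\pm2$, and let $H_2:=H'-B$. We may add $2Y$ to $\psi$ for any unit flow $Y$ supported in $H_2$. This changes no parities and creates no zero in $I_1\cup I_2$. By the minimality of $z_1+z_2$, each zero edge of $I_2$ is therefore a bridge of $H_2$. Let $O$ be the set of odd edges of $I_2$.

\medskip
\noindent\textbf{Claim.} \emph{There is a set $I\subseteq O$ such that each edge of $I$ has its ends joined in $H_2-I$, and such that $(O\setminus I)\cup J$ has at most $x$ odd edges.}

\smallskip
\noindent\emph{Proof of the claim.}
Form $H_3$ from $H_2$ by deleting the zero edges of $I_2$. These are bridges, so $H_3$ has at least $1+z_2$ components. The graph $H_3-O$ contains $H'-I_2-B$, and $H'-I_2$ is connected. So $H_3-O$ has at most $1+|B\setminus I_2|$ components. Thus we can recover the components of $H_3$ from $H_3-O$ by putting back at most $|B\setminus I_2|-z_2$ edges of $O$. Let $I$ consist of the edges of $O$ that we do not put back.

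Each edge of $B\setminus I_2$ is either an even edge of $J$ or one of the $x-z_1$ nonzero even edges of $I_1$. So the number of odd edges in $(O\setminus I)\cup J$ is at most $(x-z_1)-z_2+|J|$. By~\eqref{eq:J}, this is at most $x$.\hfill$\lozenge$

\medskip
Let $D$ be the set of odd edges in $(O\setminus I)\cup J$, and fix a spanning tree of $H'-I_1$. The ear $T$ closes a cycle with this tree, and so does each even edge of $I_1$. This gives $x+1$ cycles. Since $|D|\le x$, linear algebra over $\Z_2$ gives a nonempty set of these cycles whose symmetric difference avoids $D$. Hence $H$ has a cycle $C$ that avoids $D$, avoids the odd edges of $I_1$, and contains either $T$ or an even edge of $I_1$.

Orient $C$. If $C$ contains $T$, then choose the orientation so that $\psi+C$ is good. This is possible because the ear value $t$ of $\psi$ is not good, so at most one of the distinct values $t+1$ and $t-1$ is not good.

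Let $N$ be the set of edges $e\in I$ with $\psi(e)+C(e)=0$. By the claim, each edge of $N$ lies on a cycle of $H_2$ with no other edge in $I$. Taking the symmetric difference of these cycles gives a unit flow $Y$, supported in $H_2$, with $\supp Y\cap I=N$. Let
\[
\psi_1:=\psi+2Y\qquad\text{and}\qquad\psi_2:=\psi_1+C.
\]
As we noted above, $\psi_1$ is equivalent to $\psi$ and is nonzero on $W$.

Consider an edge $e$ of $C$ with $\psi_2(e)=0$. It is odd under $\psi_1$, hence also under $\psi$, so its ends are joined in $W$. We check that $e\notin W$. The only odd edges of $W$ that can lie on $C$ are $e_1$, $e_2$, and the edges of $I$. If $C$ contains $T$, then $\psi_2$ is nonzero on $e_1$ and $e_2$, because $Y$ avoids $T$. On $N$ we have $\psi_2=\pm2$, and on $I\setminus N$ we have $\psi_2=\psi+C\ne0$. So indeed $e\notin W$. By Lemma~\ref{lem:safe}(ii), $\psi_2$ is admissible and is equivalent to $\psi$.

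If $C$ contains $T$, then $\psi_2$ is good. Otherwise, $\psi_2$ has fewer than $x$ even edges in $I_1$. Both cases contradict our choice of $\psi$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $a\in\{1,2\}$, and suppose that $t$ and $t+a$ are both good. Then there are two equivalent admissible flows extending $\sigma$, with ear values $t$ and $t+a$.
\end{lemma}

\begin{proof}
Let $C$ be an oriented cycle that follows $T$ and returns through $H'-I_a$. Take a $\Z_h$-flow $\psi$ extending $\sigma$, and add a multiple of $C$ to make its ear value $t$. For each even edge $e\in I_1$, add an oriented cycle of $H'$ that meets $I_1$ only in $e$. Now all edges of $I_1$ are odd.

Next, consider each $e\in I_2$ with $\psi(e)\in\{0,-aC(e)\}$. Add twice an oriented cycle of $H'$ that meets $I_2$ only in $e$. The set $\{0,-aC(e)\}$ is a single element or two consecutive elements of $\Z_h$, because $C$ avoids $I_2$ when $a=2$. Since $h\ge4$, the value of $e$ leaves this set. No parities change.

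Now both $\psi$ and $\psi+aC$ are nonzero on $W_0\cup I_1\cup I_2$. By~\eqref{eq:span} and Lemma~\ref{lem:safe}, they are admissible and equivalent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eight}}\label{sec:eightproof}

\begin{proof}[Proof of Proposition~\ref{prop:stage}]
If $H$ has no edge, then at most one flow extends $\sigma$. If no flow extends $\sigma$, then there is nothing to prove. So we may use the notation and lemmas above.

Fix a good value $t$. Extend $\sigma$ to a map $\sigma_t$ by giving $T$ the values that correspond to ear value $t$. Let $U'$ consist of $U\cap V(H')$ and the ends of $T$. We claim that $(H',U',\sigma_t)$ is a stage. Condition~(i) is clear. For condition~(ii), recall that $e_1$ and $e_2$ are nonzero. If $T$ has inner vertices, then these lie in $U$, and $e_1$ and $e_2$ join the ends of $T$ to them. If not, then $T$ is a single nonzero edge with an end in $U$. This proves the claim. By induction, all admissible flows that extend $\sigma$ and have ear value $t$ are equivalent.

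After we delete at most 2 elements from $\Z_h$, the remaining elements are still connected by steps of size 1 and 2. So Lemma~\ref{lem:link} shows that all good admissible flows extending $\sigma$ are equivalent. Lemma~\ref{lem:exchange} now finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
If $G$ has a 2-edge-cut, then contract one of its edges. This induces a bijection on nowhere-zero $k$-flows and a bijection on cycles, so it does not change $\F(G,k)$. Thus we may assume that every edge-cut has at least 3 edges. Now apply Proposition~\ref{prop:stage} with $H=G$, with $U$ a single vertex, and with $\sigma$ the empty map.
\end{proof}

\section{A Graph that is not 7-Flow-connected}\label{sec:seven}

In this section we prove Theorem~\ref{thm:seven}. We rule out most reconfiguration steps by placing the vertices in $\R^3$. This is the three-dimensional analogue of the level functions that Esperet et al.~\cite{esperet} use to describe frozen $\Z_5$-flows. For $\Z_7$ the device narrowly fails, since some cycle always allows a step. We first build a long cycle whose modular steps cannot be performed with integers. We then show that many copies of this cycle make up the shortfall. We make no attempt to keep the graph small.

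\subsection{Fragments, Layouts, and Unrolling}

Each nonzero $v\in\Z_7$ equals $\pm a$ for a unique $a\in\{1,2,3\}$, called its \emph{type}. The \emph{direction} $d(v)$ is $\pm$ the $a$th standard basis vector of $\R^3$, with the same sign.

A \emph{fragment} is a finite graph, possibly with half-edges, in which all edges and half-edges have nonzero values in $\Z_7$ and the net outflow at each vertex is 0. We always read a half-edge outward from its vertex. We may \emph{glue} two half-edges with opposite values to form an edge. Negating all values of a fragment $\Sigma$ gives a fragment $-\Sigma$.

\begin{definition}
An \emph{$a$-piece} of a fragment is a component of what remains when we delete all edges and half-edges of type $a$. A \emph{piece} is an $a$-piece for some $a$; pieces for different $a$ are counted separately. A \emph{layout} is a map $p$ from the vertices to $\R^3$, not necessarily injective, such that $p(w)-p(u)$ is a positive multiple of $d(v)$ whenever an edge has value $v$ from $u$ to $w$.
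\end{definition}

Each edge or half-edge lies in exactly two pieces. If $p$ is a layout of $\Sigma$, then $-p$ is a layout of $-\Sigma$. The next lemma explains why these notions are useful.

\begin{lemma}\label{lem:layout}
Let $\varphi$ be a nowhere-zero $\Z_7$-flow that has a layout, let $C$ be an oriented cycle, and let $a\in\{1,2,3\}$. If $\varphi+aC$ is nowhere-zero, then $C$ lies in an $a$-piece.
\end{lemma}

\begin{proof}
No edge has value $-a$ in the direction of $C$. So the $a$th coordinate never decreases along $C$. Hence it is constant, and $C$ has no edge of type $a$.
\end{proof}

Gluing can create cycles in pieces, and it can destroy a layout. We repair both defects by passing to a large box in an abelian cover.

Let $\Sigma$ be a fragment with a layout, and form $B$ from $\Sigma$ by gluing $n$ pairs $(h_i,h_i')$. For each type $a$, let $B_a$ be the graph with a node for each $a$-piece of $\Sigma$ and an edge for each glued pair not of type $a$. Its components correspond to the $a$-pieces of $B$. The gluing is \emph{sparse} if no component of any $B_a$ has more than one cycle.

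For each $i$, choose $s_i\in\R^3$ so that the edge formed by $h_i$ and $h_i'$ would obey the layout condition if the vertex of $h_i'$ were translated by $s_i$. For each $y\in\{1,\dots,L\}^n$, take a copy $\Sigma_y$ of $\Sigma$, translated by $\sum_i y_is_i$. Glue $h_i$ in $\Sigma_y$ to $h_i'$ in $\Sigma_{y'}$ whenever $y'$ arises from $y$ by adding 1 to the $i$th entry. The resulting fragment $B^L$ has a layout. It has $L^n$ copies of each half-edge of $B$. Its other half-edges are the $2nL^{n-1}$ unglued copies of the $h_i$ and $h_i'$, and we call these \emph{loose}. Each $a$-piece of $B^L$ lies over one component of $B_a$.

\begin{lemma}[Unrolling]\label{lem:unroll}
If the gluing is sparse, then the following hold.
\begin{enumerate}
\item Every cycle in a piece of $B^L$ lies within a single copy of $\Sigma$.
\item A piece of $B^L$ that lies over a tree contains at most one copy of each half-edge of $B$.
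\item A piece of $B^L$ with no loose half-edge lies over a tree, and it contains a copy of each half-edge of the corresponding piece of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $B^L_a$ in the same way as $B_a$, with a node for each $a$-piece of each $\Sigma_y$. The projection $B_a^L\to B_a$ is locally injective. So a cycle of $B_a^L$ would project to a closed walk without backtracking. By sparseness, this walk goes around a single cycle of $B_a$ one or more times. It therefore uses some pair $(h_i,h_i')$, and always in the same direction. But then $y_i$ does not return to its initial value, a contradiction. So $B_a^L$ is a forest, which proves (i).

A locally injective map from a connected graph to a tree is injective, which proves (ii). On a component with no loose half-edge, the projection is a covering map. A covering map from a finite tree is an isomorphism, which proves (iii).
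\end{proof}

\subsection{A Cycle on which No Step Lifts}

A fragment is \emph{cubic} if each vertex is incident with exactly 3 edges and half-edges in total. A \emph{segment} is the cubic fragment with vertices $u$ and $w$, an edge of value 2 from $u$ to $w$, and four half-edges. Each of $u$ and $w$ has a half-edge of value $-3$. In addition, $u$ has a half-edge of value 1, the \emph{entrance}, and $w$ has a half-edge of value $-2$, the \emph{exit}. See Figure~\ref{fig:R}.

\begin{figure}[!h]
\centering
\begin{tikzpicture}[semithick,>=stealth,font=\scriptsize,
 v/.style={circle,draw,inner sep=1pt,minimum size=15pt}]
\node[v] (r1) at (0,.8) {$r_1$};   \node[v] (r2) at (0,-.8) {$r_2$};
\node[v] (r3) at (1.4,0) {$r_3$};  \node[v] (r4) at (2.9,0) {$r_4$};
\node[v] (r5) at (4.4,0) {$r_5$};  \node[v] (r6) at (5.8,.8) {$r_6$};
\node[v] (r7) at (5.8,-.8) {$r_7$};
\draw[->] (r1)--node[above]{1}(r3); \draw[->] (r2)--node[below]{1}(r3);
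\draw[->] (r3)--node[above]{2}(r4); \draw[->] (r5)--node[above]{1}(r4);
\draw[->] (r5)--node[above]{1}(r6); \draw[->] (r7)--node[below]{2}(r5);
\draw[->] (r7)--node[right]{2}(r6);
\foreach \n/\dx/\dy in {r1/-.8/.35,r1/-.8/-.35,r2/-.8/.35,r2/-.8/-.35,r4/0/-.9,r6/.9/0,r7/.9/0}
 \draw[->,dashed] (\n)--++(\dx,\dy);
\node[v] (u) at (9.6,.3) {$u$}; \node[v] (w) at (11.1,.3) {$w$};
\draw[->] (u)--node[above]{2}(w);
\draw[->] (u)--node[above]{1}++(-1.2,0);
\draw[<-] (w)--node[above]{2}++(1.2,0);
\draw[<-,dashed] (u)--++(0,-1); \draw[<-,dashed] (w)--++(0,-1);
\node at (8.7,0) {entrance}; \node at (12,0) {exit};
\end{tikzpicture}
\caption{The fragment $R$ (left) and a segment (right). Each dashed half-edge carries the value 3 in the direction shown.}
\label{fig:R}
\end{figure}

\begin{lemma}\label{lem:X}
There is a cubic fragment $X$, with a layout, that has the following properties.
\begin{enumerate}
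\item Every piece of $X$ is a tree and contains a half-edge.
\item $X$ contains $s$ disjoint segments, all with third coordinate $1$, whose entrances and exits are half-edges of $X$.
\item $X$ has fewer than $s/6$ other half-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the fragment with vertices $r_1,\dots,r_7$, with value 1 on the directed edges $r_1r_3$, $r_2r_3$, $r_5r_4$, $r_5r_6$, and with value 2 on the directed edges $r_3r_4$, $r_7r_5$, $r_7r_6$. It has 7 half-edges of value 3: two at each of $r_1$ and $r_2$, and one at each of $r_4$, $r_6$, and $r_7$. The pieces of $R$ are as follows.
\begin{itemize}
\item The 1-pieces are trees on $\{r_1\}$, $\{r_2\}$, $\{r_3,r_4\}$, $\{r_5,r_6,r_7\}$. Each has one or two half-edges.
\item The 2-pieces are trees on $\{r_1,r_2,r_3\}$, $\{r_4,r_5,r_6\}$, $\{r_7\}$. Each has a half-edge.
\item There is one 3-piece, and it has exactly one cycle.
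\end{itemize}

Take 2 copies of $R$ and 7 segments. Form $B$ by gluing the 14 half-edges of value 3 to the 14 half-edges of value $-3$. Do this so that each of the six 2-pieces of the copies of $R$ is joined to the vertex $u$ of some segment.

Each 2-piece of $B$ is a 2-piece of $R$ with leaves attached, so it is a tree, and it contains an entrance. Each 1-piece of $B$ consists of 1-pieces of $R$ linked by segments into a path or a ring. So it has at most one cycle, and it contains an exit. The 3-pieces of $B$ are the segments and the two copies of $R$. Thus every piece of $B$ has at most one cycle, and every acyclic piece has a half-edge.

Now view $B$ as a gluing of the fragment $\Sigma$ that consists of the 7 segments and 14 single vertices. This gluing is sparse. Lay out $\Sigma$ with the single vertices at third coordinate 0 and the segments at third coordinate 1. Then we can choose every $s_i$ to have third coordinate 0. Let $X:=B^L$. Lemma~\ref{lem:unroll} gives (i), and (ii) holds with $s=7L^n$. The other half-edges are the $2nL^{n-1}$ loose ones, so (iii) holds when $L$ is large.
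\end{proof}

\begin{lemma}\label{lem:Gamma}
There is a cubic fragment $\Gamma$, with a layout and an oriented cycle $Z$, that has the following properties.
\begin{enumerate}
\item $Z$ is the only cycle contained in a piece, and the set of values along $Z$ is $\{1,2,5,6\}$.
\item Every piece contains a half-edge.
\item Suppose that a graph with a $\Z_7$-flow $\varphi$ arises by gluing from a fragment that contains $\Gamma$ or $-\Gamma$. If $f$ is a lift of $\varphi$, then neither $f+3Z$ nor $f-3Z$ is a $7$-flow.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two copies $X^+$ and $X^-$ of $X$, and order all of their segments cyclically. The cycle $Z$ will traverse each segment of $X^+$ from entrance to exit, reading the values $6,2,5$. It will traverse each segment of $X^-$ from exit to entrance, reading $2,5,1$.

Join each segment to the next by a new path, called a \emph{connector}. Its first and last edges are formed from the appropriate exit or entrance, and its other edges are \emph{inner}. Choose the values along each connector to form a walk in the path $6$--$2$--$5$--$1$, with $6,2,5,1$ appearing on four consecutive inner edges. Consecutive values differ by $\pm3$, so we can balance each new vertex with a half-edge of type 3. Finally, in one connector, replace the consecutive inner values $2,5$ by $2,1,5$. We balance the vertex between 2 and 1 with a half-edge of value 1, and the vertex between 1 and 5 with a half-edge of value 3. This defines $\Gamma$ and $Z$.

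All segments lie in one horizontal plane, and each connector uses all four horizontal directions. So we can choose the edge lengths to extend the layout over the connectors.

Each connector has edges of both types 1 and 2, so it lies on no cycle in a 1-piece or 2-piece. The segments and connectors together form one 3-piece, whose only cycle is $Z$. This proves (i).

That 3-piece contains the new half-edge of value 1, and the other 3-pieces are unchanged. Each 1-piece or 2-piece that avoids the new vertices is also unchanged. Each one that contains a new vertex contains a half-edge of type 3: the only new vertex without such a half-edge is joined to vertices with one by an edge of type 1 and by an edge of type 2. This proves (ii).

For (iii), by negating $f$ we may assume that the fragment contains $\Gamma$. Suppose that $f+3Z$ is a 7-flow, and consider the values of $f$ on the edges leaving $X^+$. On each exit the value is $-2$ or $5$. Since $Z$ leaves $X^+$ there and $5+3>6$, the value is $-2$. On each entrance the value is $1$ or $-6$. There are fewer than $s/6$ other edges, each with value at most 6. So the net outflow from $X^+$ is less than $-2s+s+s=0$, a contradiction. The same argument, applied to $X^-$, shows that $f-3Z$ is not a 7-flow.
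\end{proof}

\subsection{Closing the Half-edges}

It remains to dispose of all half-edges without creating a new cycle in a piece. Call a fragment \emph{valid} if it has a layout, it contains a copy of $\Gamma$, and every cycle in a piece is the cycle $Z$ of a copy of $\Gamma$ or $-\Gamma$. We seek a valid fragment with no half-edges.

The key is a count. If a cubic fragment has $n_0$ vertices and $m_0$ edges, then it has $3n_0-2m_0$ half-edges. Each vertex lies in 3 pieces and each edge lies in 2. So $3n_0-2m_0$ also equals the number of pieces minus the sum of their cycle ranks. Hence
\begin{equation}\label{eq:surplus}
\Gamma\text{ has exactly one more piece than it has half-edges.}
\end{equation}
The next lemma amplifies this surplus.

\begin{lemma}\label{lem:surplus}
For each positive integer $M$, there is a valid fragment with a designated set of half-edges, called \emph{terminals}, such that each piece contains at most one terminal, and the number of terminals is at least $M$ times the number of other half-edges.
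\end{lemma}

\begin{proof}
A \emph{marking} of a fragment selects one half-edge in each piece. In each of its two pieces, a half-edge \emph{scores} $+1$ if it is selected there, and $-1$ otherwise. For distinct types $a$ and $b$, let $S_{ab}$ be the total score, in $a$-pieces, of the half-edges of type $b$. This gives a \emph{score vector} $S\in\Z^6$, which is additive over disjoint unions. We call the two entries with first index $a$ its \emph{$a$th row}.

By Lemma~\ref{lem:Gamma}(ii), $\Gamma$ has a marking. If $\Gamma$ has $q$ half-edges, then by~\eqref{eq:surplus} the entries of its score vector sum to $2(q+1)-2q=2$.

We adjust this vector using fragments with a single vertex. For a vertex with half-edges of values $1,2,-3$, each row can be $(1,-1)$ or $(-1,1)$, independently of the others. So two such vertices can produce $\pm(2,-2)$ in any one row and zeros elsewhere. For a vertex with half-edges of values $v,v,-2v$, the row sums are $(1,0,-1)$, $(-1,1,0)$, and $(0,-1,1)$ when $v$ is 1, 2, and 3, respectively. Hence every rational vector whose six entries sum to 0 is a nonnegative rational combination of score vectors of single vertices. After clearing denominators, we get a marked disjoint union $\Sigma'$ of single vertices and copies of $\Gamma$ whose score vector is $(N,\dots,N)$, for some $N>0$. Let $\Sigma$ be the disjoint union of $\Sigma'$ and $-\Sigma'$, both with this marking. Note that $\Sigma$ is valid.

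Fix a type $b$. Each half-edge of type $b$ has a pair of scores, which we list in increasing order of the types of its pieces. Let $n_{++},n_{+-},n_{-+},n_{--}$ count the half-edges of type $b$ in $\Sigma'$ with each pair of scores. The two entries $S_{ab}$ both equal $N$, so
\[
n_{+-}=n_{-+}\qquad\text{and}\qquad n_{++}=n_{--}+N.
\]
In $\Sigma$, these same numbers count the half-edges of value $b$, and also those of value $-b$. So we can glue each half-edge of $\Sigma$ that has a negative score to one with the opposite value and the opposite pair of scores. Call the result $B$. It has $6N$ half-edges, each selected in both of its pieces.

Each node of $B_a$ has exactly one selected half-edge, and each edge of $B_a$ uses exactly one selected half-edge. So in each component of $B_a$, the number of edges plus the number of unglued half-edges equals the number of nodes. Thus each component either is a tree with one half-edge, or has exactly one cycle and no half-edge. In particular, the gluing is sparse.

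Consider $B^L$, and let the terminals be the copies of the half-edges of $B$. By Lemma~\ref{lem:unroll}, this fragment is valid and each piece contains at most one terminal. It has $6NL^n$ terminals and $2nL^{n-1}$ other half-edges, so it suffices to take $L$ large.
\end{proof}

\begin{lemma}\label{lem:close}
Some valid fragment has no half-edges.
\end{lemma}

\begin{proof}
Let $M:=6^4+2$. Take $M$ disjoint copies of the fragment from Lemma~\ref{lem:surplus}, all with the same layout. The $M$ copies of any one terminal form a \emph{bundle}; they have the same value and position. There are at least as many bundles as non-terminal half-edges, so we can assign to each non-terminal half-edge its own bundle.

We first extend each non-terminal half-edge toward its bundle. Say that the half-edge has value $v$ and position $q$, and that the bundle has value $v^*$ and position $q^*$. Starting at $q+d(v)$, we can reach $q^*+d(v^*)$ by at most 3 moves parallel to the axes. This gives a sequence of at most 4 points. Put a new vertex at the first point, at the end of our half-edge. For every nonzero $v'\in\Z_7$ there is $j\in\{1,\dots,6\}$ with $jv'=v$. So we can balance the new vertex with at most 6 half-edges, all having any one value that we choose. Choose the value whose direction points to the next point, and repeat this for each new half-edge. At the last point, choose the value $-v^*$.

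We have attached a tree with at most $6^4$ half-edges, and each of these can be glued to any terminal of the bundle without violating the layout. Attaching trees creates no cycles, and each piece still contains at most one terminal.

Now glue the new half-edges to terminals, one at a time. The current half-edge lies in two pieces, which together contain at most 2 terminals. At least 3 terminals of its bundle are unused, so we can glue it to one that lies in neither piece. For each of the two relevant types, this merges two distinct pieces and uses up the only terminal in one of them. So it creates no cycle in a piece, and each piece still contains at most one terminal.

We now have a valid fragment in which each piece contains at most one half-edge. Take 7 copies of it, all with the same layout. For each half-edge, say with value $v$ and position $q$, join its 7 copies to a new vertex at $q+d(v)$. This vertex is balanced, since $7v=0$. For each of the two relevant types, it joins 7 distinct pieces that have no other half-edges. So the resulting fragment is valid, and it has no half-edges.
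\end{proof}

\subsection{Proof of Theorem~\ref{thm:seven}}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Take the fragment from Lemma~\ref{lem:close}. Let $G$ be a component containing a copy of $Z$, and let $\varphi$ be its nowhere-zero $\Z_7$-flow. A graph with a nowhere-zero flow has no bridge, so $G$ is 2-edge-connected. No edge has value $\pm3$ along $Z$, so $\varphi+3Z$ is a neighbor of $\varphi$ in $\F(G,\Z_7)$.

Let $f$ be a lift of $\varphi$, and let $f+tC$ be a neighbor of $f$ in $\F(G,7)$. Suppose that $7\nmid t$. After possibly reversing $C$, we have $t\equiv a\pmod7$ for some $a\in\{1,2,3\}$. By Lemma~\ref{lem:layout}, $C$ lies in an $a$-piece. Since the fragment is valid, $C$ is a copy of $Z$, in one of its two directions. It has edges of types 1 and 2, so $a=3$. Hence $t\ge3$ or $t\le-4$. So one of $f+3C$ and $f-3C$ lies between $f$ and $f+tC$ on every edge, and is therefore a 7-flow. This contradicts Lemma~\ref{lem:Gamma}(iii).

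Thus every neighbor of a lift of $\varphi$ is again a lift of $\varphi$. As we noted in Section~\ref{sec:lift}, all of these lifts lie in one component of $\F(G,7)$. So they form a component. By Lemma~\ref{lem:tutte}, the flow $\varphi+3Z$ has a lift, and this lift lies in a different component.
\end{proof}

\end{document}
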